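\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{The Sharp Form of Wiegner's Theorem in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite-energy datum in the plane, we bound the $L^2$-distance between the Navier--Stokes flow and the heat flow by an explicit quadratic functional of the latter. The bound is attained for every dyadic energy spectrum. We deduce necessary and sufficient conditions on a decay profile for each conclusion of a recent theorem of Brandolese, Pageard and Perusato, and we extend its first conclusion to all forces in $L^1(\R^+,L^2)$. We also prove that a generic solution is not asymptotic to its heat flow.
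\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Brandolese, Pageard and Perusato~\cite{BPP}. It compares a planar viscous flow with the corresponding linear flow when the latter decays at a rate that may be non-algebraic, but must be fairly regular. We determine what happens for an arbitrary rate.

Consider the Navier--Stokes system in $\R^2\times(0,\infty)$,
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u=\Delta u-\nabla p+f,\qquad \dv u=0,\qquad u(0)=u_0,
\end{equation}
together with its linear part
\begin{equation}\label{heat}
\partial_tv=\Delta v+f,\qquad v(0)=u_0.
\end{equation}
Throughout, $u_0$ belongs to the space $L^2_\sigma$ of divergence-free $L^2$ fields and $f\in L^1(\R^+,L^2_\sigma)$; a gradient part of the force can be absorbed in the pressure. We write $\|\cdot\|$ for the $L^2$-norm and put $M=\|u_0\|+\int_0^\infty\|f\|$.

We use the following classical facts (see \cite{Tem}). System \eqref{NS} has a unique Leray solution $u\in C([0,\infty),L^2_\sigma)$. It satisfies the energy equality and Duhamel's formula, $\|u(t)\|\le M$, and $u_0\mapsto u(t)$ is continuous in $L^2$. If $f=0$, then $u$ is smooth for $t>0$, with values in every $H^m$.

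The decay of the energy to zero goes back to Kato \cite{Kato} and Masuda \cite{Mas}, and algebraic rates to Schonbek's Fourier splitting method \cite{Sch}. Wiegner \cite{Wie} proved that $\|u(t)\|\to0$ for all data as above. He also showed, in the plane and under a pointwise decay condition on $\|f(t)\|$, that $\|v(t)\|=O(t^{-\alpha})$ with $0<\alpha\le1$ implies $\|u(t)\|=O(t^{-\alpha})$. The difference $\|u(t)-v(t)\|$ is then $O(t^{-2\alpha})$, $O(t^{-1}\ln t)$ or $O(t^{-1})$, according as $\alpha$ is below, equal to or above $1/2$. Converse statements are in \cite{Ska,BPZ}, and the data with two-sided algebraic decay are characterized in \cite{Bra}. Algebraic decay holds only for a meager set of solutions \cite{BPZ}, which prompted the next result, the closest one to ours.

We call \emph{profile} a nonincreasing function $\Phi\colon[0,\infty)\to(0,\infty)$ that tends to zero, and we set
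\[
\Lambda(t)=\frac1t\int_0^t\Phi(s)^2\dd s .
\]
A profile is \emph{doubling} if $\Phi(t)\lesssim\Phi(2t)$.

\begin{Theorem}[Brandolese, Pageard and Perusato, 2025 \cite{BPP}]\label{th:BPP}
Assume that $\sqrt t\,\|f(t)\|$ is square integrable near infinity, and that $\|v(t)\|=O(\Phi(t))$ for a profile satisfying the Ces\`aro condition
\begin{equation}\label{ces}
\frac1t\int_0^t\Phi\lesssim\Phi(t).
\end{equation}
Then $\|u\|=O(\Phi)$ and $\|u-v\|=o(\Phi)$. If in addition $\|f(t)\|=O(\Phi(t)/t)$, then $\|u-v\|=O(\Lambda)$. This is $O(\Phi^2)$ if $\Lambda=O(\Phi^2)$, and $O(t^{-1})$ if $\Phi\in L^2(\R^+)$.
\end{Theorem}

Whether \eqref{ces} is necessary is left open in \cite[Remark~2.4]{BPP}, where it is suggested that the weaker condition $t\Phi(t)\to\infty$ should not suffice. One may also ask whether the rate $\Lambda$ is the true one, and whether the extra assumptions on $f$ are needed. We answer these questions.

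\subsection*{Statement of the main results}

We begin with $f=0$, so that $v(t)=e^{t\Delta}u_0$. Define
\[
D(t)=\frac1t\int_0^ts\|\nabla v(s)\|^2\dd s,\qquad S(t)=t\,\P(v\cdot\nabla v)(t),\qquad R(t)=D(t)+\|S(t)\|,
\]
where $\P$ is the Leray projector. The \emph{spectrum} of $u_0$ is the sequence $(a_j)\in\ell^2(\Z)$ given by
\[
a_j=\Big(\int_{2^j\le|\xi|<2^{j+1}}|\widehat u_0|^2\dd\xi\Big)^{1/2}.
\]
Our main theorem makes no assumption on the size or the decay of the datum.

\begin{Theorem}\label{th:main}
Let $f=0$.
\begin{enumerate}
\item[i)] For every $u_0\in L^2_\sigma$ and every $t>0$,
\[
\|u(t)-v(t)+S(t)\|\le KD(t),\qquad\text{and hence}\qquad \|u(t)-v(t)\|\le KR(t),
\]
where $K\ge1$ depends only on $\|u_0\|$.
\item[ii)] With an absolute constant $C$,
\[
R(t)\le\frac Ct\int_0^t\|v(s)\|^2\dd s\qquad\text{and}\qquad\int_0^\infty R(t)\frac{\dd t}t\le C\|u_0\|^2 .
\]
\item[iii)] Every nonnegative sequence in $\ell^2(\Z)$ is the spectrum of a datum for which
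\[
\|u(t)-v(t)\|\approx R(t)\qquad\text{for all large }t.
\]
\end{enumerate}
\end{Theorem}

In particular, $\int_0^\infty\|u(t)-v(t)\|\dd t/t$ is always finite, however slowly $u$ and $v$ decay. For the example of \cite{BPP}, in which $\|v(t)\|\approx(\ln t)^{-1/2}$, Theorem~\ref{th:BPP} gives $\|u-v\|=O((\ln t)^{-1})$. We obtain $O((\ln t)^{-2})$, which is optimal for that spectrum (Example~\ref{ex:log}). The term $S$ cannot be omitted (Example~\ref{ex:S}). The lower bound in iii) cannot hold for all data, since $u=v$ when the vorticity is radial.

We next find the best rate that follows from a bound on $\|v(t)\|$ alone. A heat flow cannot follow abrupt drops of $\Phi$, and this is taken into account by setting
\[
\Phi_\flat(\tau)=\inf_{s\ge0}e^{s/\tau}\Phi(s),\qquad \Psi(t)=\frac1t\int_0^t\Phi_\flat(\tau)^2\dd\tau .
\]
The function $\Phi_\flat$ is nonincreasing and $\Phi_\flat\le e\Phi$. If $\Phi$ is doubling, then $\Phi(\tau)\lesssim(1+s/\tau)^q\Phi(s)$ for some $q$, so that $\Phi_\flat\approx\Phi$ and $\Psi\approx\Lambda$.

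\begin{Theorem}\label{th:prof}
Let $f=0$, let $\Phi$ be any profile and let $g$ be any positive function. The estimate $\|u-v\|=O(g)$ holds for all data with $\|v\|=O(\Phi)$ if and only if $\Psi=O(g)$. The same equivalence holds with $o(g)$ in place of $O(g)$.
\end{Theorem}

We now allow an arbitrary force in $L^1(\R^+,L^2_\sigma)$. Let $F(t)=\int_{t/2}^t\|f\|$, which tends to zero.

\begin{Theorem}\label{th:force}
Let $u_0\in L^2_\sigma$ and $f\in L^1(\R^+,L^2_\sigma)$.
\begin{enumerate}
\item[i)] For all $t>0$,
\[
\frac1{C(1+M)}\int_0^t\|v\|^2\le\int_0^t\|u\|^2\le Ce^{CM}\int_0^t\|v\|^2 .
\]
\item[ii)] Let $\Phi$ be a profile such that $\|v\|\le\Phi$ on $\R^+$, or $\|u\|\le\Phi$ on $\R^+$. Then, for all $t>0$,
\[
\|u(t)-v(t)\|\le Ce^{CM}\big(\Lambda(t)+\Phi(t/2)^{3/2}F(t)^{1/2}\big).
\]
In particular, $\|u-v\|=O(\Lambda)+o(\Phi^{3/2})$ if $\Phi$ is doubling.
\item[iii)] The term $o(\Phi^{3/2})$ is optimal. If $\Phi$ is a profile with $t\Phi(t)^{3/2}\to\infty$, and $0<\epsilon(t)\to0$, then there is $f\in L^1(\R^+,L^2_\sigma)$ such that, for $u_0=0$, we have $\|v\|\le\Phi$ and $\|u-v\|\ne O(\epsilon\,\Phi^{3/2})$.
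\end{enumerate}
\end{Theorem}

Each conclusion of Theorem~\ref{th:BPP} now becomes an equivalence.

\begin{Corollary}\label{cor}
Let $\Phi$ be a doubling profile. Consider all pairs $(u_0,f)\in L^2_\sigma\times L^1(\R^+,L^2_\sigma)$ such that $\|v\|=O(\Phi)$.
\begin{enumerate}
\item[a)] $\|u\|=O(\Phi)$ for all of them if and only if $\Lambda=O(\Phi)$.
\item[b)] $\|u-v\|=o(\Phi)$ for all of them if and only if $\Lambda=o(\Phi)$.
\item[c)] $\|u-v\|=O(\Phi^2)$ for all those with $F=O(\Phi)$ if and only if $\Lambda=O(\Phi^2)$.
\item[d)] $\|u-v\|=O(t^{-1})$ for all those with $F=O(\Phi)$ if and only if $\Phi\in L^2(\R^+)$.
\end{enumerate}
\end{Corollary}

Condition \eqref{ces} implies that $\Phi$ is doubling and that $\Lambda=o(\Phi)$; see \cite[Section~2]{BPP}. Thus Theorem~\ref{th:BPP} is contained in our results. Example~\ref{ex:stairs} shows that \eqref{ces} is not necessary, and that no lower bound for $\Phi$ by a function tending to zero is sufficient. For forced flows with a non-doubling profile we prove the estimate in Theorem~\ref{th:force}, but we do not claim a characterization.

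Finally, we return to the genericity question behind \cite{BPZ,BPP}. By Theorem~\ref{th:force}, the time averages of the two energies are always comparable. The energies themselves typically are not.

\begin{Theorem}\label{th:gen}
Let $f=0$. For all $u_0$ in a dense $G_\delta$ subset of $L^2_\sigma$,
\[
\liminf_{t\to\infty}\frac{\|u(t)\|}{\|v(t)\|}=0\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{\|u(t)\|}{\|v(t)\|}=\infty .
\]
\end{Theorem}

\begin{Remark}[Origin of the methods]
The upper bound in Theorem~\ref{th:main} rests on the identity \eqref{nf}, a parabolic analogue of the normal forms of Shatah \cite{Sha}. We split Duhamel's integral at $t/2$, as in \cite{BPZ,BPP}, and along the way we recover the bound $u\in L^2(\R^+,L^\infty)$ of Chemin and Gallagher \cite{CG}. Positivity of Fourier transforms is a familiar source of lower bounds; see for instance \cite{MS}. Lemma~\ref{lem:W} is a variant of the expansions of Carpio \cite{Car} and Fujigaki and Miyakawa \cite{FM}, and of the criterion of Miyakawa and Schonbek \cite{MiS}. Theorem~\ref{th:force} uses Fourier splitting \cite{Sch,Wie}, with a radius that depends on the solution.
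\end{Remark}

\paragraph{\bf Notation}
The letters $c,C$ denote positive absolute constants, and $K$ denotes constants bounded by a nondecreasing function of $\|u_0\|$. The constants in $\lesssim$ and $\approx$ do not depend on time, and $O$, $o$ refer to large times. We write $\|\cdot\|_q$ for the $L^q(\R^2)$-norm and $L^q_{t,x}$ for $L^q(\R^+\times\R^2)$. The Fourier transform is unitary, and $\xi^\perp=(-\xi_2,\xi_1)$. We freely use the Gagliardo--Nirenberg inequalities
\[
\|w\|_q\le C_q\|w\|^{2/q}\|\nabla w\|^{1-2/q}\quad(2\le q<\infty),\qquad \|w\|_\infty^2\le C\|w\|\,\|\nabla^2w\|.
\]

\section{Proof of the main theorems}

We first collect some elementary estimates. Put $\theta=u-v$ and, for a matrix field $G$,
\[
\T G(t)=\int_0^te^{(t-s)\Delta}\P\dv G(s)\dd s,
\]
so that $\theta=-\T(u\otimes u)$. By Plancherel's theorem, for $m=0,1,2$,
\begin{equation}\label{lin}
t^{m/2}\|\nabla^m\T G(t)\|\le\frac Ct\int_0^{t/2}\|G(s)\|_1\dd s+C\sup_{t/2\le s\le t}s^{(m+1)/2}\|\nabla^mG(s)\|.
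\end{equation}
The two terms bound the contributions of $(0,t/2)$ and $(t/2,t)$, respectively.

Let $w$ be either $u$ or $v$. Since $\int(u\cdot\nabla\theta)\cdot\theta=0$, we have
\[
\frac12\frac{\dd}{\dd t}\|\theta\|^2+\|\nabla\theta\|^2=\int(u\cdot\nabla\theta)\cdot w\le\|u\|_4\|w\|_4\|\nabla\theta\|.
\]
When $w=v$, we use $\|u\|_4\le\|v\|_4+CM^{1/2}\|\nabla\theta\|^{1/2}$. In both cases, Young's inequality gives
\begin{equation}\label{en}
\frac{\dd}{\dd t}\|\theta\|^2+\|\nabla\theta\|^2\le C(1+M^2)\|w\|_4^4 .
\end{equation}

From now until the proof of Theorem~\ref{th:force}, we assume $f=0$. Plancherel's theorem gives, with absolute constants,
\begin{equation}\label{Dspec}
D(t)\approx\sum_j\min\big(4^jt,(4^jt)^{-1}\big)a_j^2,\qquad \lim_{t\to\infty}tD(t)=\tfrac14\|u_0\|_{\dot H^{-1}}^2\in[0,\infty].
\end{equation}
Moreover $\|v(t)\|_\infty\le C\sum_j2^je^{-4^jt}a_j$, and therefore
\begin{equation}\label{vinf}
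\int_0^\infty\|v\|_\infty^2\dd t\le C\sum_{j,k}2^{-|j-k|}a_ja_k\le C\|u_0\|^2 .
\end{equation}

The nonlinear counterpart of $D^{1/2}$ is
\[
d(t)=\Big(\frac1t\int_0^ts\|\nabla u(s)\|^2\dd s\Big)^{1/2}.
\]
By the energy equality, $d\le\|u_0\|$, $d(t)\to0$ and $\int_0^\infty d(t)^2\dd t/t\le\|u_0\|^2/2$. The functions $td(t)^2$ and $tD(t)$ are nondecreasing. Hence $d(s)^2\le2d(t)^2$ and $D(s)\le2D(t)$ for $t/2\le s\le t$.

\begin{Lemma}\label{lem:smooth}
For $t>0$ and $1\le m\le3$,
\[
t^{m/2}\|\nabla^mu(t)\|+t^{(m+1)/2}\|\nabla^mu(t)\|_\infty\le Kd(t),\qquad t\|u(t)\|_\infty^2\le K\|u(t)\|\,d(t).
\]
The same holds for $v$, with $CD^{1/2}$ in place of $Kd$.
\end{Lemma}

\begin{proof}
Let $1\le m\le5$. In the energy identity for $\nabla^mu$, the nonlinear term is bounded by
\[
C\sum_{k=1}^m\|\nabla^ku\|_4\|\nabla^{m+1-k}u\|_4\|\nabla^mu\|\le C\|\nabla u\|\,\|\nabla^{m+1}u\|\,\|\nabla^mu\|.
\]
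Here we used $\dot H^{1/2}\subset L^4$ and interpolated between $\dot H^1$ and $\dot H^{m+1}$. Young's and Gronwall's inequalities give, for $0<\tau<t$,
\[
\|\nabla^mu(t)\|^2+\int_\tau^t\|\nabla^{m+1}u\|^2\le K\|\nabla^mu(\tau)\|^2 .
\]
Multiply by $\tau^m$ and integrate over $(0,t)$:
\[
t^{m+1}\|\nabla^mu(t)\|^2+\int_0^ts^{m+1}\|\nabla^{m+1}u\|^2\dd s\le K\int_0^ts^m\|\nabla^mu\|^2\dd s.
\]
By induction on $m$, the right-hand side is at most $Ktd(t)^2$. The $L^\infty$ bounds follow by interpolation. The proof for $v$ is the same, without the nonlinear term.
\end{proof}

The next lemma is the main step. We write $B=\T(v\otimes v)$.

\begin{Lemma}\label{lem:nf}
For all $t>0$,
\[
\|B(t)-S(t)\|\le CD(t)\qquad\text{and}\qquad\|\theta(t)+B(t)\|\le KD(t).
\]
If $u_0\notin\dot H^{-1}$, then $\|\theta(t)+B(t)\|=o(D(t))$.
\end{Lemma}

\begin{proof}
We may assume $u_0\neq0$. Set
\[
N=\P(u\cdot\nabla u),\qquad Q(u)=2s\sum_{k=1}^2\partial_ku\otimes\partial_ku,\qquad H=s\,(N\otimes u+u\otimes N).
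\]
Since $(\partial_s-\Delta)u=-N$, we have
\begin{equation}\label{nf}
u\otimes u=(\partial_s-\Delta)(s\,u\otimes u)+Q(u)+H.
\end{equation}
Insert this in Duhamel's formula. There is no boundary term at $s=0$, because $u\otimes u$ is bounded in $L^1$. Doing the same for $v$, we obtain
\begin{equation}\label{nf2}
\theta=-tN-\T Q(u)-\T H,\qquad B=S+\T Q(v).
\end{equation}

Let
\[
\eta(s)=\sqrt s\,\|u(s)\|_\infty+d(s),\qquad \mu(s)=\|u(s)\|+d(s).
\]
Then $\mu\le2\|u_0\|$ and $\mu(s)\to0$. Lemma~\ref{lem:smooth} gives $\eta^2\le K\mu d$, so that $\eta\le K\mu$. By the same lemma and Leibniz' rule, for $m=0,1,2$,
\begin{equation}\label{loc}
\begin{gathered}
s^{1+m/2}\|\nabla^mN\|\le K\eta d,\qquad s^{(m+1)/2}\|\nabla^mQ(u)\|\le Kd^2,\\
s^{(m+1)/2}\|\nabla^mH\|\le K\eta^2d\le K\mu d^2.
\end{gathered}
\end{equation}
As $\P$ is bounded on $L^{3/2}$, we also have
\begin{equation}\label{L1}
\|Q(u)\|_1\le Cs\|\nabla u\|^2,\qquad\|H\|_1\le Cs\|u\|_3\|u\|_6\|\nabla u\|\le C\mu s\|\nabla u\|^2 .
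\end{equation}
The corresponding bounds for $Q(v)$, together with \eqref{lin}, give $\|B-S\|\le CD$.

We now compare $d^2$ with $D$. From \eqref{lin} and \eqref{nf2}--\eqref{L1},
\begin{equation}\label{theta}
t^{m/2}\|\nabla^m\theta(t)\|\le K\eta(t)d(t),\qquad m=0,1,2 .
\end{equation}
Hence $\sqrt t\,\|\theta\|_\infty\le Kd$ and $\eta\le\sqrt t\,\|v\|_\infty+Kd$. By \eqref{vinf},
\begin{equation}\label{eta}
\int_0^\infty\eta(t)^2\frac{\dd t}t\le K.
\end{equation}
Using \eqref{theta} with $m=1$, we find
\[
(td^2)'=t\|\nabla u\|^2\le2t\|\nabla v\|^2+2t\|\nabla\theta\|^2\le2(tD)'+K\frac{\eta^2}t\,(td^2).
\]
Gronwall's lemma and \eqref{eta} yield
\begin{equation}\label{dD}
d(t)^2\le KD(t).
\end{equation}

Finally, \eqref{nf2} gives
\[
\theta+B=-t\,\P(u\cdot\nabla\theta+\theta\cdot\nabla v)-\T\big(Q(u)-Q(v)\big)-\T H.
\]
By \eqref{theta} and \eqref{dD}, the first term has norm at most $K\eta^2d+K\eta dD^{1/2}\le K\mu D$. For the second one, note that $|Q(u)-Q(v)|\le Cs|\nabla\theta|(|\nabla u|+|\nabla v|)$. Thus $\sqrt s\,\|Q(u)-Q(v)\|\le K\mu D$ and, by the Cauchy--Schwarz inequality,
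\[
\frac1t\int_0^t\|Q(u)-Q(v)\|_1\dd s\le KD(t)^{1/2}\Big(\frac1t\int_0^t\eta^2D\dd s\Big)^{1/2}.
\]
The third term is controlled by \eqref{loc} and \eqref{L1}. Altogether, \eqref{lin} gives
\[
\frac{\|\theta(t)+B(t)\|}{KD(t)}\le\sup_{s\ge t/2}\mu(s)+\Big(\int_0^t\frac{sD(s)}{tD(t)}\,\eta(s)^2\frac{\dd s}s\Big)^{1/2}+\frac1{tD(t)}\int_0^t\mu s\|\nabla u\|^2\dd s .
\]
The right-hand side is at most $K$, by \eqref{eta} and \eqref{dD}.

If $u_0\notin\dot H^{-1}$, then $tD(t)\to\infty$. The first term tends to zero, and so does the second, by dominated convergence. The upper limit of the third is at most $K\sup_{s\ge T}\mu(s)$ for every $T$, so it is zero.
\end{proof}

\begin{proof}[Proof of Assertions i) and ii) of Theorem~\ref{th:main}]
Assertion i) follows from Lemma~\ref{lem:nf}. The energy equality for $v$ gives $\frac1t\int_0^t\|v\|^2=\|v(t)\|^2+2D(t)$ and $\int_0^\infty D\dd t/t=\|u_0\|^2/2$. Moreover,
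\[
\|S(t)\|\le t\|v(t)\|_\infty\|\nabla v(t)\|\le C\|v(t/2)\|^2\le\frac Ct\int_0^t\|v\|^2 .
\]
The first of these inequalities and \eqref{vinf} give $\int_0^\infty\|S\|\dd t/t\le C\|u_0\|^2$.
\end{proof}

All our examples are built from a single field. Fix a smooth $\chi\ge0$ with $\|\chi\|=1$, even in each variable, and supported in the two discs of radius $1/10$ centered at $\pm(3/2,0)$. Define
\[
\widehat\psi(\xi)=\operatorname{sgn}(\xi_1)\frac{\xi^\perp}{|\xi|}\chi(\xi),\qquad\psi_j(x)=2^j\psi(2^jx).
\]
The $\psi_j$ are real, divergence-free Schwartz fields, and $\sum a_j\psi_j$ has spectrum $(a_j)$ when $a_j\ge0$. Since $(\chi*\chi)(0)=1$, there is $r\in(0,1]$ such that
\begin{equation}\label{conv}
(|\widehat\psi_j|*|\widehat\psi_j|)(\xi)=(\chi*\chi)(2^{-j}\xi)\ge\tfrac12\qquad\text{for }|\xi|\le r2^j .
\end{equation}

The values of $\widehat\psi_j$ lie in the cone of real vectors making an angle at most $\pi/12$ with $(0,1)$. Let $w(s)$ be a field whose Fourier transform takes its values in this cone. Let $\Gamma$ be the sector of those $\xi$ with polar angle in $[\pi/6,\pi/3]$. Fix $\xi\in\Gamma$ and put $\nu=\xi/|\xi|$. Both $\nu$ and $\nu^\perp$ make an angle at most $5\pi/12$ with every vector of the cone. The $\nu^\perp$-component of the Fourier transform of $\P\dv(w\otimes w)$ at $\xi$ is
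\[
\frac{i|\xi|}{2\pi}\int\big(\nu\cdot\widehat w(\zeta)\big)\big(\nu^\perp\cdot\widehat w(\xi-\zeta)\big)\dd\zeta .
\]
The integrand is at least $c|\widehat w(\zeta)|\,|\widehat w(\xi-\zeta)|$, so
\begin{equation}\label{pos}
\big|\widehat{\T(w\otimes w)}(\xi,t)\big|\ge c|\xi|\int_0^te^{-(t-s)|\xi|^2}(|\widehat w|*|\widehat w|)(\xi,s)\dd s,\qquad\xi\in\Gamma .
\end{equation}

\begin{Lemma}\label{lem:low}
Let $(a_j)\in\ell^2(\Z)$ be nonnegative and $u_0=\sum a_j\psi_j$. Then $\|B(t)\|\ge cR(t)$ for all $t>0$.
\end{Lemma}

\begin{proof}
Since $\|B-S\|\le CD$, it suffices to prove $\|B\|\ge cD$. The scaling $u_0\mapsto2^nu_0(2^n\cdot)$ shifts the sequence $(a_j)$, and replaces $t$ by $4^nt$ in $\|B(t)\|$, $\|S(t)\|$ and $D(t)$. We may therefore fix $t\in(1/4,1]$. Put $y_j=2^{-|j|}a_j$, so that $D\approx\sum y_j^2$ by \eqref{Dspec}, and let $y_*=\sup_{j\le0}y_j$.

Let $k\le0$. For $\xi\in\Gamma$ with $|\xi|\le r2^k$, \eqref{conv} and \eqref{pos} give
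\[
|\widehat B(\xi,t)|\ge c|\xi|\sum_{j\ge k}a_j^2\int_0^te^{-8\cdot4^js}\dd s .
\]
Thus $\|B\|\ge c\,4^k\sum_{j\ge k}a_j^2\min(1,4^{-j})$ for every $k\le0$, and so
\begin{equation}\label{low1}
\sum_{j>0}y_j^2+y_*^2\le C\|B\| .
\end{equation}

It remains to control $\sum_{j\le0}y_j^2$. Let $v_j=a_je^{t\Delta}\psi_j$. By scaling, and by the exponential decay of the heat multiplier when $j>0$,
\[
\|v_j\|+\big\||x|\nabla v_j\big\|\le C2^{-j}y_j,\qquad\|\nabla v_j\|_\infty\le C2^jy_j .
\]
Denote by $v_k(0)$ the value at $x=0$. The $L^2$-norms of $(v_k-v_k(0))\cdot\nabla v_j$ for $k\le j$, and of $v_k\cdot\nabla v_j$ for $k>j$, are then at most $C2^{-|j-k|}y_jy_k$. Summing, we get
\[
\Big\|v\cdot\nabla v-\sum_jb_j\cdot\nabla v_j\Big\|\le CD,\qquad\text{where } b_j=\sum_{k\le j}v_k(0).
\]
The fields $b_j\cdot\nabla v_j$ are divergence-free and mutually orthogonal. By the symmetry of $\chi$, the first component of $v_k(0)$ vanishes. For $k\le0$, its second component is at least $cy_k$, and $\|\partial_2v_k\|\ge cy_k$. Therefore
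\begin{equation}\label{low2}
\|S\|\ge c\Sigma-CD,\qquad\text{where}\quad\Sigma^2=\sum_{j\le0}\sigma_j^2y_j^2,\quad\sigma_j=\sum_{k\le j}y_k .
\end{equation}
In particular, $\Sigma\le C(\|B\|+D)$.

For $j\le0$, let $X_j=\sum_{k\le j}y_k^2$. Then $X_j\le y_*\sigma_j$, and
\[
X_j^3-X_{j-1}^3\le3X_j^2y_j^2\le3y_*^2\sigma_j^2y_j^2 .
\]
Hence $X_0^3\le3y_*^2\Sigma^2$. Combining this with \eqref{low1}, we obtain
\[
D\le C\|B\|+C\|B\|^{1/3}(\|B\|+D)^{2/3}.
\]
Young's inequality gives $D\le C\|B\|$.
\end{proof}

We still have to treat data in $Y=L^2_\sigma\cap\dot H^{-1}$. For these, $\|v\|_{L^2_{t,x}}^2=\frac12\|u_0\|^2_{\dot H^{-1}}$. Assertions i) and ii) of Theorem~\ref{th:main} then give
\begin{equation}\label{dom}
\|\theta(t)\|\le KR(t)\lesssim\min(1,t^{-1}),\qquad\text{uniformly on bounded subsets of }Y.
\end{equation}
So $u\in L^2_{t,x}$. Denoting the heat kernel by $g_t$, we can define
\[
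\A(u_0)=\int_0^\infty\!\!\int u\otimes u\dd x\dd t,\qquad W_t=\P\dv\big(g_t\,\A(u_0)\big).
\]
With $\nu=\xi/|\xi|$, we have $\widehat W_t(\xi)=\frac{i|\xi|}{2\pi}e^{-t|\xi|^2}(\A(u_0)\nu\cdot\nu^\perp)\nu^\perp$. Hence $\|W_t\|=\|W_1\|/t$, and $W_1=0$ if and only if $\A(u_0)$ is a scalar matrix.

\begin{Lemma}\label{lem:W}
Let $(u_0^n)$ be bounded in $Y$ and converge to $u_0$ in $L^2$. Then $\theta^n\to\theta$ in $L^2_{t,x}$. If moreover $u_0^n\to u_0$ in $Y$ and $t_n\to\infty$, then
\[
t_n\|\theta^n(t_n)+W_{t_n}\|\to0 .
\]
In particular, $t\|\theta(t)\|\to\|W_1\|$ for every $u_0\in Y$.
\end{Lemma}

\begin{proof}
The first claim follows from the continuity of the flow, \eqref{dom} and dominated convergence.

Under the second assumption, $u^n\to u$ in $L^2_{t,x}$. Write $t=t_n$ and split $\T(u^n\otimes u^n)(t)$ at $t/2$. By \eqref{lin}, Lemma~\ref{lem:smooth} and \eqref{dD}, the part over $(t/2,t)$ has norm at most $K\|u^n(t/2)\|D^n(t)^{1/2}$. This is $o(1/t)$, because $tD^n(t)$ is bounded and $t\|u^n(t/2)\|^2\le4\int_{t/4}^\infty\|u^n\|^2\to0$.

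In the part over $(0,t/2)$, we may replace $u^n\otimes u^n$ by its $L^1_{t,x}$-limit $G=u\otimes u$, with an error $o(1/t)$. After the substitution $\xi=\zeta/\sqrt t$, the distance from the resulting integral to $W_t$ is at most $t^{-1}$ times the $L^2_\zeta$-norm of
\[
|\zeta|\,\Big|\int_0^{t/2}e^{-(1-s/t)|\zeta|^2}\widehat G(\zeta/\sqrt t,s)\dd s-e^{-|\zeta|^2}\int_0^\infty\widehat G(0,s)\dd s\Big| .
\]
This norm tends to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Assertion iii) of Theorem~\ref{th:main}]
Let $u_0=\sum a_j\psi_j$, which we may assume to be nonzero. If $u_0\notin\dot H^{-1}$, Lemmas~\ref{lem:nf} and~\ref{lem:low} give $\|\theta\|\ge cR-o(D)$, as required.

If $u_0\in\dot H^{-1}$, then $R(t)\lesssim1/t$ for every datum with the same spectrum. By Lemma~\ref{lem:W}, it suffices to find one whose matrix $\A$ is not scalar. Take the real field given by $\widehat{u_0^\lambda}=e^{i\lambda\xi_1^3}\widehat u_0$. By Plancherel's theorem, the matrix $\iint v^\lambda\otimes v^\lambda$ does not depend on $\lambda$, and its $(2,2)$ entry exceeds its $(1,1)$ entry.

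We claim that $v^\lambda\to0$ in $L^4_{t,x}$ as $\lambda\to\infty$. Since $\|e^{t\Delta}w\|_{L^4_{t,x}}\le C\|w\|$, it is enough to check this when only finitely many $a_j$ are nonzero. In that case van der Corput's lemma gives $\|v^\lambda\|_{L^\infty_{t,x}}\le\|u_0^\lambda\|_\infty\lesssim\lambda^{-1/3}$, while $v^\lambda$ is bounded in $L^2_{t,x}$. The claim follows.

By \eqref{en}, $\theta^\lambda(t)\to0$ in $L^2$ for every $t$, and by \eqref{dom}, $\theta^\lambda\to0$ in $L^2_{t,x}$. Thus $\A(u_0^\lambda)$ is not scalar for large $\lambda$.
\end{proof}

We can now pass from spectra to profiles.

\begin{proof}[Proof of Theorem~\ref{th:prof}]
Let $E(\lambda)=\int_{|\xi|^2\le\lambda}|\widehat u_0|^2$. If $\|v\|=O(\Phi)$, then $\|v(s)\|\lesssim\Phi(s)$ for all $s\ge0$. Since $E(1/\tau)\le e^{2s/\tau}\|v(s)\|^2$ for all $s$, we get $E(1/\tau)\lesssim\Phi_\flat(\tau)^2$. Hence
\[
\int_0^t\|v\|^2\le\int\min(t,|\xi|^{-2})|\widehat u_0|^2\dd\xi=\int_0^tE(1/\tau)\dd\tau\lesssim t\Psi(t).
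\]
Theorem~\ref{th:main} gives $\|\theta\|=O(\Psi)$, which proves sufficiency in both equivalences.

For necessity, it is enough to prove the following: given $t_n\to\infty$, there is a datum with $\|v\|=O(\Phi)$ and $\|\theta(t_n)\|\gtrsim\Psi(t_n)$ along a subsequence.

The sequence $\phi_j=\Phi_\flat(2\cdot4^{-j})^2$ is bounded and nondecreasing, and tends to zero as $j\to-\infty$. Define $j_n$ by $4^{-j_n}\le t_n<4^{1-j_n}$. After extraction, $j_{n+1}<j_n$ and $\phi_{j_{n+1}}\le\phi_{j_n}/2$. Set
\[
a_j^2=\phi_j-\phi_{j-1}+\phi_j\mathbf 1_{\{j_1,j_2,\dots\}}(j).
\]
Then $\sum_{k\le j}a_k^2\le3\phi_j$, so $(a_j)\in\ell^2$. Let $u_0$ be the datum provided by Assertion iii) of Theorem~\ref{th:main}. For $4^j\le\lambda<4^{j+1}$ and $s>0$,
\[
E(\lambda)\le3\phi_j\le3\Phi_\flat(2/\lambda)^2\le3e^{s\lambda}\Phi(s)^2 .
\]
Therefore $\|v(s)\|^2=\int_0^\infty2se^{-2s\lambda}E(\lambda)\dd\lambda\le6\Phi(s)^2$.

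On the other hand, $\sum_{j=j_n}^ka_j^2\ge\phi_k$ for $k\ge j_n$. Also, the integral of $\Phi_\flat^2$ over $[2\cdot4^{-k},8\cdot4^{-k}]$ is at most $6\cdot4^{-k}\phi_k$. By \eqref{Dspec},
\[
t_nD(t_n)\gtrsim\sum_{j\ge j_n}4^{-j}a_j^2=\frac34\sum_{k\ge j_n}4^{-k}\sum_{j=j_n}^ka_j^2\ge\frac34\sum_{k\ge j_n}4^{-k}\phi_k\ge\frac18\,t_n\Psi(t_n).
\]
Since $\|\theta(t)\|\gtrsim D(t)$ for large $t$, the proof is complete.
\end{proof}

We turn to forced flows. Here no pointwise bound on $\|\nabla u(t)\|$ will be used.

\begin{proof}[Proof of Assertions i) and ii) of Theorem~\ref{th:force}]
Let $U(t)=\int_0^t\|u\|^2$ and $V(t)=\int_0^t\|v\|^2$. Duhamel's formula gives $|\widehat\theta(\xi,t)|\le C|\xi|U(t)$. Let $(w,z)$ be one of the pairs $(u,v)$, $(v,u)$, $(\theta,0)$, so that $w-z=\pm\theta$. Splitting frequencies at $|\xi|=\rho$, we get
\[
\|w\|\le\|z\|+C_1\rho^2U+\rho^{-1}\|\nabla w\|\qquad\text{for all }\rho>0 .
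\]
Suppose $\|w\|>4\|z\|$. Then $\theta\neq0$, so $U>0$. The choice $\rho^2=\|w\|/(4C_1U)$ gives
\begin{equation}\label{nash}
\|w\|^3\le16C_1U\|\nabla w\|^2\qquad\text{whenever }\|w\|>4\|z\| .
\end{equation}

For $w\in\{u,v\}$, put $q_w=\|\nabla w\|^2/\|w\|$, with $q_w=0$ when $w=0$. For $\delta>0$, the energy equality implies
\[
\frac{\dd}{\dd t}\big(\|w\|^2+\delta\big)^{1/2}+\frac{\|\nabla w\|^2}{(\|w\|^2+\delta)^{1/2}}\le\|f\| .
\]
Integrating and letting $\delta\to0$, we find $\int_0^\infty q_w\le M$. By \eqref{nash}, for almost every $t$,
\[
U'\le16V'+Cq_uU,\qquad V'\le16U'+Cq_vU .
\]
Gronwall's lemma in the first inequality and direct integration of the second prove i).

Now fix $t>0$ and $w\in\{u,v\}$. For $s\in[t/2,t]$, let
\[
Z(s)=\|\theta(s)\|^2-C(1+M^2)\int_{t/2}^s\|w\|_4^4,
\]
with the constant of \eqref{en}, so that $Z'\le-\|\nabla\theta\|^2$. If $Z(t)>0$, then $0<Z\le\|\theta\|^2$ on $[t/2,t]$. Inequality \eqref{nash} for the pair $(\theta,0)$ then gives $Z'\le-cZ^{3/2}/U(t)$. Thus $(Z^{-1/2})'\ge c/U(t)$ and $Z(t)^{1/2}\le CU(t)/t$. Whatever the sign of $Z(t)$, we conclude that
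\begin{equation}\label{L4}
\|\theta(t)\|\le\frac{CU(t)}t+C(1+M)\Big(\int_{t/2}^t\|w\|_4^4\Big)^{1/2}.
\end{equation}
If $\|w\|\le\Phi$, then $U(t)\le Ce^{CM}t\Lambda(t)$ by i). Moreover, by the energy equality,
\[
\int_{t/2}^t\|w\|_4^4\le C\Phi(t/2)^2\int_{t/2}^t\|\nabla w\|^2\le C\Phi(t/2)^4+C\Phi(t/2)^3F(t).
\]
Since $\Phi(t/2)^2\le2\Lambda(t)$, Assertion ii) follows.
\end{proof}

\begin{proof}[Proof of Assertion iii) of Theorem~\ref{th:force}]
Choose $t_n\ge2$ with $t_{n+1}\ge2t_n+1$, so large that $\delta_n=\Phi(t_n)$ satisfies
\[
\delta_n\le4^{-n},\qquad t_n\delta_n^{3/2}\ge4^n,\qquad\epsilon(t_n)\le4^{-n}.
\]
Let $L_n=\lfloor4^{-n}/\delta_n\rfloor$ and $\beta_n=L_n^{1/2}\delta_n^2\approx2^{-n}\delta_n^{3/2}$. Both $1/t_n$ and $\epsilon(t_n)\delta_n^{3/2}$ are $o(\beta_n)$. It thus suffices to achieve $\|\theta(t_n)\|\gtrsim\beta_n$ for large $n$.

Fix a nonzero $\gamma\in C_c^\infty((1,2))$ with $0\le\gamma\le1$, and define
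\[
v(s)=\sum_{n\ge1}\delta_n\sum_{j=1}^{L_n}\gamma\big(4^j(t_n-s)\big)\psi_j,\qquad f=\partial_sv-\Delta v .
\]
The terms have disjoint time supports, and those of index $n$ are supported in $I_n=(t_n-1,t_n)$. Hence $v(0)=0$, $\|v\|\le\Phi$ and $v\in L^2_{t,x}$. Also,
\[
\int_0^\infty\|f\|\le C\sum_nL_n\delta_n<\infty,\qquad\|v\|_{L^4(I_n\times\R^2)}^2=c\beta_n .
\]

Since $v$ vanishes on $[(t_n-1)/2,t_n-1]$, Assertion i) and \eqref{L4} give $\|\theta(t_n-1)\|=O(1/t_n)=o(\beta_n)$. Integrating \eqref{en} over $I_n$, we get $\|\theta\|_{L^4(I_n\times\R^2)}=O(\beta_n)$. Thus $u\otimes u-v\otimes v$ is $O(\beta_n^{3/2})$ in $L^2(I_n\times\R^2)$. By the linear energy estimate, $\T$ is bounded from $L^2_{t,x}$ to $L^\infty(\R^+,L^2)$. Duhamel's formula on $I_n$ therefore gives
\[
\|\theta(t_n)+\T(\mathbf 1_{I_n}v\otimes v)(t_n)\|=o(\beta_n).
\]
By \eqref{conv} and \eqref{pos}, the Fourier transform of $\T(\mathbf 1_{I_n}v\otimes v)(t_n)$ has modulus at least $c|\xi|4^{-j}\delta_n^2$ on the set $\{\xi\in\Gamma: r2^{j-1}<|\xi|\le r2^j\}$, for $1\le j\le L_n$. These sets are disjoint, so its squared $L^2$-norm is at least $cL_n\delta_n^4=c\beta_n^2$.
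\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Assertion ii) of Theorem~\ref{th:force} to a multiple of $\Phi$. It gives $\|\theta\|=O(\Lambda)+o(\Phi^{3/2})$. If $F=O(\Phi)$, it gives $\|\theta\|=O(\Lambda)$, because $\Phi^2\le\Lambda$. So the four conditions are sufficient.

They are already necessary for $f=0$, by Theorem~\ref{th:prof} and $\Psi\approx\Lambda$. For a), note that $\|u\|=O(\Phi)$ is equivalent to $\|\theta\|=O(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
For $k\ge1$, the sets
\[
\mathcal O_k^+=\{u_0:\exists\,t>k,\ \|u(t)\|>k\|v(t)\|\},\qquad\mathcal O_k^-=\{u_0:\exists\,t>k,\ \|v(t)\|>k\|u(t)\|\}
\]
are open in $L^2_\sigma$. By Baire's theorem, it suffices to prove that they are dense.

Let $\mathcal D\subset Y$ be the set of data such that $\widehat u_0$ vanishes near the origin and $\A(u_0)$ is not scalar. We first show that $\mathcal D$ is dense in $L^2_\sigma$. Suppose that $\widehat u_0$ vanishes near the origin and that $\A(u_0)$ is scalar. As $j\to-\infty$, the data $u_0^j=u_0+2^j\psi_j$ are bounded in $Y$ and tend to $u_0$ in $L^2$. Put $w_j=2^je^{t\Delta}\psi_j$. By Lemma~\ref{lem:W}, $u^j-u-w_j\to0$ in $L^2_{t,x}$. By scaling, $w_j\to0$ weakly in $L^2_{t,x}$, and $\iint w_j\otimes w_j$ is a fixed non-scalar matrix $\A_0$. Hence $\A(u_0^j)\to\A(u_0)+\A_0$, and $u_0^j\in\mathcal D$ for $-j$ large.

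Now let $u_0\in\mathcal D$. Then $\|v(t)\|$ decays exponentially, while $t\|u(t)\|\to\|W_1\|>0$. So $u_0\in\mathcal O_k^+$ for every $k$.

Next, the data $u_0^n=u_0+W_{\sqrt n}$ tend to $u_0$ in $Y$, because $\|W_\tau\|\lesssim\tau^{-1}$ and $\|W_\tau\|_{\dot H^{-1}}\lesssim\tau^{-1/2}$. At time $t=n$ we have, in $L^2$,
\[
v^n(n)=v(n)+W_{n+\sqrt n}=W_n+o(1/n),\qquad\theta^n(n)=-W_n+o(1/n),
\]
the second relation by Lemma~\ref{lem:W}. Thus $n\|v^n(n)\|\to\|W_1\|$ and $n\|u^n(n)\|\to0$. So $u_0^n\in\mathcal O_k^-$ for large $n$, and $\mathcal O_k^-$ is dense as well.
\end{proof}

\appendix

\section{Illustrations of the main results}

\begin{Example}[Logarithmic decay]\label{ex:log}
Let $f=0$ and $b>0$, and suppose that $a_j\approx|j|^{-b-1/2}$ as $j\to-\infty$. Summing over dyadic annuli, we find for large $t$
\[
\|v(t)\|\approx(\ln t)^{-b},\qquad D(t)\approx(\ln t)^{-2b-1},\qquad\sqrt t\,\big(\|v(t)\|_\infty+\|\nabla v(t)\|\big)\lesssim(\ln t)^{-b-1/2}.
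\]
Hence $R(t)\approx(\ln t)^{-2b-1}$. Theorem~\ref{th:main} gives $\|u-v\|=O((\ln t)^{-2b-1})$, and this rate is attained by a datum with the same spectrum. Theorem~\ref{th:BPP} gives $O((\ln t)^{-2b})$. The datum of \cite[Example~A.1]{BPP} corresponds to $b=1/2$.
\end{Example}

\begin{Example}[The term $S$ is needed]\label{ex:S}
Let $J_n=-10n^2$. Put $a_{J_n-k}=4^{-n}2^k$ for $n\ge1$ and $0\le k<n$, and $a_j=0$ otherwise. Take $u_0=\sum a_j\psi_j$ and $f=0$. Rescale the time $t_n=4^{-J_n}$ to $1$, as in Lemma~\ref{lem:low}. Then $y_j=4^{-n}$ for $-n<j\le0$, and the other indices contribute $O(4^{-9n})$ to $\sum y_j^2$. So $D(t_n)\approx n16^{-n}$, whereas \eqref{low2} gives $\|S(t_n)\|\gtrsim n^{3/2}16^{-n}$ for large $n$. By Theorem~\ref{th:main}, $\|u-v\|\ne O(D)$.
\end{Example}

\begin{Example}[Fluctuating profiles]\label{ex:stairs}
We first observe that $\Lambda=o(\Phi)$ whenever $h(t)=t\Phi(t)$ is nondecreasing and unbounded. Indeed, for $t>T$,
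\[
\int_T^t\Phi^2\le\int_0^\infty\min\big(\Phi(T),h(t)/s\big)^2\dd s=2\Phi(T)h(t),
\]
so $\limsup\Lambda/\Phi\le2\Phi(T)$ for every $T$.

Let $q\in\{1,2\}$, $\delta_1=1/2$ and $\delta_{n+1}=\delta_n^{2q+1}$. Starting from $T_0'=0$, choose $T_n>T_{n-1}'$ and set $T_n'=T_n/\delta_n^2$. Define
\[
\Phi(t)=\delta_n\min\big(1,(T_n/t)^q\big)\qquad\text{for }T_{n-1}'\le t\le T_n' .
\]
This is a continuous profile. It is doubling, since $t^q\Phi(t)$ is nondecreasing. We have $\Phi\ge\delta_{n+1}$ on $[T_n,T_{n+1}]$. By taking the $T_n$ large, we can therefore make $\Phi$ eventually exceed any prescribed function that tends to zero. We require in particular that $t\Phi(t)\to\infty$.

If $q=1$, then $\Lambda=o(\Phi)$ by the observation above. So $\|v\|=O(\Phi)$ implies $\|u-v\|=o(\Phi)$, for every $f\in L^1(\R^+,L^2_\sigma)$. However, \eqref{ces} fails, since $\frac1t\int_0^t\Phi\ge\Phi(t)\ln(\delta_n^{-2})$ at $t=T_n'$.

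If $q=2$, then $\Lambda(T_n')\ge\delta_n^4=\Phi(T_n')/\delta_n$. By Theorem~\ref{th:prof}, there is an unforced solution with $\|v\|=O(\Phi)$ and $\|u\|\ne O(\Phi)$. This confirms the expectation of \cite[Remark~2.4]{BPP} that $t\Phi(t)\to\infty$ is not sufficient.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Bra} L. Brandolese, \emph{Characterization of solutions to dissipative systems with sharp algebraic decay}, SIAM J. Math. Anal. \textbf{48} (2016).

\bibitem{BPP} L. Brandolese, M. Pageard and C. F. Perusato, \emph{Non-algebraic decay for solutions to the Navier--Stokes equations}, arXiv:2512.21312 (2025).

\bibitem{BPZ} L. Brandolese, C. F. Perusato and P. R. Zingano, \emph{On the topological size of the class of Leray solutions with algebraic decay}, Bull. Lond. Math. Soc. \textbf{56} (2024); arXiv:2307.10630.

\bibitem{Car} A. Carpio, \emph{Large-time behavior in incompressible Navier--Stokes equations}, SIAM J. Math. Anal. \textbf{27} (1996).

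\bibitem{CG} J.-Y. Chemin and I. Gallagher, \emph{On the global wellposedness of the 3-D Navier--Stokes equations with large initial data}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006).

\bibitem{FM} Y. Fujigaki and T. Miyakawa, \emph{Asymptotic profiles of nonstationary incompressible Navier--Stokes flows in the whole space}, SIAM J. Math. Anal. \textbf{33} (2001).

\bibitem{Kato} T. Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. \textbf{187} (1984).

\bibitem{Mas} K. Masuda, \emph{Weak solutions of Navier--Stokes equations}, Tohoku Math. J. \textbf{36} (1984).

\bibitem{MiS} T. Miyakawa and M. E. Schonbek, \emph{On optimal decay rates for weak solutions to the Navier--Stokes equations in $\R^n$}, Math. Bohem. \textbf{126} (2001).

\bibitem{MS} S. Montgomery-Smith, \emph{Finite time blow up for a Navier--Stokes like equation}, Proc. Amer. Math. Soc. \textbf{129} (2001).

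\bibitem{Sch} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Rational Mech. Anal. \textbf{88} (1985).

\bibitem{Sha} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985).

\bibitem{Ska} Z. Skal\'ak, \emph{On the characterization of the Navier--Stokes flows with the power-like energy decay}, J. Math. Fluid Mech. \textbf{16} (2014).

\bibitem{Tem} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1984.

\bibitem{Wie} M. Wiegner, \emph{Decay results for weak solutions of the Navier--Stokes equations on $\R^n$}, J. London Math. Soc. \textbf{35} (1987).

\end{thebibliography}

\end{document}
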